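# Inner functions on the bidisk: the dimension theorem by Parseval's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bickel and Knese proved that the canonical Agler subspaces of a matrix rational inner function on the bidisk have dimensions equal to the partial degrees of its determinant. We give a one-page proof from the definitions, which includes the underlying Agler decomposition. It uses an identity between projections, Parseval's identity and the argument principle. It also gives a dimension formula for every operator-valued inner function, and leads to a positive answer to their question on restriction maps. We add short proofs of their other two-variable theorems.

## 1. The theorem

Let $\mathcal V$ be a separable Hilbert space and let $L^2=L^2(\mathbb T^2;\mathcal V)$. We write $\sigma$ for normalized Lebesgue measure. The spectrum $\operatorname{spec}f\subset\mathbb Z^2$ is the support of $\hat f$. Put
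$$L_j=\{f\in L^2:\operatorname{spec}f\subset\{\alpha_j\ge0\}\},\qquad H^2=L_1\cap L_2 .$$

Throughout, $\phi=\sum_\alpha\hat\phi(\alpha)z^\alpha$ is *inner*: a bounded holomorphic $B(\mathcal V)$-valued function on $\mathbb D^2$ with unitary boundary values almost everywhere. Multiplication by $\phi$ is then unitary on $L^2$ and maps each $L_j$ into itself. The spaces of [BK] are
$$\mathcal H=H^2\ominus\phi H^2,\qquad \mathcal H_1=H^2\cap(\phi L_2)^\perp,\qquad \mathcal H_2=H^2\cap(\phi L_1)^\perp,$$
$$\mathcal K=\mathcal H_1\cap\mathcal H_2,\qquad \mathcal K_j=\mathcal H_j\cap(z_j\phi L_j)^\perp .$$
Equivalently, $\mathcal K,\mathcal K_1,\mathcal K_2$ are the spaces
$$\{f\in H^2:\operatorname{spec}(\phi^*f)\le-\nu\}\quad\text{for }\nu=(1,1),\ (0,1),\ (1,0), \tag{1}$$
where the inequality is coordinatewise. Set
$$\mathcal M_j=\mathcal H_j\ominus\mathcal K,\qquad \mathcal E_j=\mathcal K_j\ominus z_j\mathcal K,\qquad \mathcal F_j=\mathcal K_j\ominus\mathcal K .$$
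Let $E_j,F_j,G$ be the reproducing kernels of $\mathcal E_j,\mathcal F_j,\mathcal K$. Using the Hilbert–Schmidt norm, define
$$D_k=\sum_\alpha\alpha_k\|\hat\phi(\alpha)\|_{HS}^2\in[0,\infty].$$

**Theorem 1.** *Let $\phi$ be inner and let $\{j,k\}=\{1,2\}$.*

**(a)** *We have $\mathcal H=\mathcal M_1\oplus\mathcal K\oplus\mathcal M_2$, $\ \mathcal H_j=\bigoplus_{n\ge0}z_j^n\mathcal E_j$, and $\mathcal M_j=\bigoplus_{n\ge0}z_j^n\mathcal F_j$. Consequently*
$$\frac{I-\phi(z)\phi(w)^*}{(1-z_1\bar w_1)(1-z_2\bar w_2)}
=\frac{E_1}{1-z_1\bar w_1}+\frac{F_2}{1-z_2\bar w_2}
=\frac{F_1}{1-z_1\bar w_1}+\frac{F_2}{1-z_2\bar w_2}+G. \tag{2}$$

**(b)** $\displaystyle\bigoplus_{n\in\mathbb Z}z_j^n\mathcal E_j=\bigoplus_{n\in\mathbb Z}z_j^n\mathcal F_j=L_k\ominus\phi L_k$.

**(c)** $\dim\mathcal E_j=\dim\mathcal F_j=D_k$.

**(d)** *If $\phi$ is a rational $N\times N$ matrix function and $\det\phi=\tilde g/g$ in lowest terms, then*
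$$\dim\mathcal E_j=\dim\mathcal F_j=\deg_k\tilde g ,$$
*where $\deg_k$ is the degree in $z_k$.*

Part (d) is the dimension theorem [BK, Theorem 1.8], with singularities on $\mathbb T^2$ allowed. We regard it as the main theorem of [BK], since the minimal realization and the three-variable application there rest on it. Part (a) is [BK, Theorem 1.3], together with the identification of the wandering subspaces in [BK, §5].

### Previous proofs

The decomposition in (a) is due to Ball, Sadosky and Vinnikov [BSV], who used scattering systems. Bickel [B] gave an elementary proof, which was streamlined in [BK]. An extension of the theory to non-inner functions is in [BK2]. For the scalar case of (d), see Geronimo and Woerdeman [GW] and Knese [K1].

I know two routes to the dimension count for matrix functions.

1. Bickel and Knese [BK] first continue $\mathcal K_j$ analytically across the boundary. This uses two versions of the edge-of-the-wedge theorem and a theorem on propagation of singularities. They then show that restriction to a generic slice is isometric and onto, and compute the dimension on that slice by the Smith normal form.
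2. Kummert [Ku] constructs an Agler decomposition of minimal size algebraically. Knese's simplification [K2] is the most elementary treatment I know. It uses the matrix Fejér–Riesz theorem, including its degenerate case, and two applications of the one-variable realization theorem. Minimality then needs a separate argument.

### What is new

The new route to (d) goes through (b) and (c). The two-sided shifts of $\mathcal E_j$ or $\mathcal F_j$ fill a space whose projection is explicit, so the dimension can be read from Fourier coefficients. The proof needs no continuation theorem, matrix factorization, normal form or realization theory. Rationality enters only in the evaluation of $D_k$. **The whole proof is Section 2.**

I have not found (b) or (c) stated in the literature. The same holds for two consequences:

- The restriction maps are onto for every inner function (Theorem 3). This answers [BK, Question 7.1].
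- All Agler decompositions of $\phi$ have the same traces (Theorem 4(b)).

Sections 3–6 are not needed for Theorem 1. They reprove Theorems 1.4–1.7 and Corollary 1.9 of [BK]. No result of [BK] is used anywhere. We do not repeat the deductions of Corollary 1.11 and Theorem 1.12 of [BK] from these results.

Several ideas in Section 2 are borrowed. The proof of (a) condenses Bickel's description of $\mathcal M_j$ as the closure of a projected subspace. The two-sided viewpoint comes from scattering theory, as in [BSV] and [BK, §5]. The double use of Parseval's identity is the classical proof that a bilateral shift has a well-defined multiplicity [NF, Chapter I]. The equality of degree and Dirichlet integral in one variable is also classical.

## 2. Proof of Theorem 1

By symmetry we take $j=1$ and $k=2$.

**Parts (a) and (b).** Let $P_i$ be the projection onto $L_i$, and let $Q_i=\phi P_i\phi^*$ be the projection onto $\phi L_i$. The $P_i$ commute with each other, the $Q_i$ commute with each other, and $P_iQ_i=Q_i$. The projections onto $\mathcal H$ and onto $\mathcal R:=L_2\ominus\phi L_2$ are
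$$\Pi=P_2P_1-Q_2Q_1,\qquad R=P_2-Q_2 .$$
Multiplying on the right by $Q_1$ gives
$$\Pi Q_1=RQ_1. \tag{3}$$

Let $\mathcal M$ be the closure of the range of this operator. By (3), $\mathcal M\subset\mathcal H\cap\mathcal R=\mathcal H_1$. A vector of $\mathcal H$ is orthogonal to $\mathcal M=\overline{\Pi(\phi L_1)}$ exactly when it is orthogonal to $\phi L_1$. Hence
$$\mathcal H\ominus\mathcal M=\mathcal H_2,\qquad \mathcal H_1\ominus\mathcal M=\mathcal K .$$
So $\mathcal M=\mathcal M_1$ and $\mathcal H=\mathcal M_1\oplus\mathcal K\oplus\mathcal M_2$.

The projection $R$ commutes with $z_1$. Therefore $\mathcal H_1=H^2\cap\mathcal R$ is $z_1$-invariant, and
$$z_1^n\mathcal M=\overline{R(z_1^n\phi L_1)}\qquad(n\in\mathbb Z).$$
As $n\to-\infty$, the spaces $z_1^n\phi L_1$ increase to a dense subspace of $L^2$. So
$$z_1\mathcal M\subset\mathcal M,\qquad \overline{\textstyle\bigcup_n z_1^n\mathcal M}=\mathcal R. \tag{4}$$
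Also, a vector of $\mathcal R$ is orthogonal to $z_1\mathcal M$ exactly when it is orthogonal to $z_1\phi L_1$. So
$$\mathcal H_1\ominus z_1\mathcal M=\mathcal K_1. \tag{5}$$

Both $\mathcal M$ and $z_1\mathcal H_1$ lie between $z_1\mathcal M$ and $\mathcal H_1$. Thus (5) splits in two ways:
$$\mathcal K_1=\mathcal K\oplus(\mathcal M\ominus z_1\mathcal M)=(\mathcal H_1\ominus z_1\mathcal H_1)\oplus z_1\mathcal K .$$
That is, $\mathcal F_1=\mathcal M\ominus z_1\mathcal M$ and $\mathcal E_1=\mathcal H_1\ominus z_1\mathcal H_1$. Since $\bigcap_nz_1^nH^2=\{0\}$, iteration gives the one-sided sums in (a).

Reproducing kernels add over orthogonal sums, and an isometric multiplier $\psi$ changes a kernel $K$ into $\psi(z)K(z,w)\psi(w)^*$. This gives (2). Part (b) follows from the one-sided sums, (4), and $\mathcal M\subset\mathcal H_1\subset\mathcal R$.

**Part (c).** Let $W$ be $\mathcal E_1$ or $\mathcal F_1$. Choose orthonormal bases $(f_i)$ of $W$ and $(e_s)$ of $\mathcal V$. By (b), the functions $z_1^nf_i$, $n\in\mathbb Z$, form an orthonormal basis of $\mathcal R$. Apply Parseval's identity first in $L^2$ and then in $\mathcal R$:
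$$\dim W=\sum_i\|f_i\|^2=\sum_{i,s}\sum_{n,m\in\mathbb Z}|\langle z_1^nf_i,\,z_2^me_s\rangle|^2=\sum_{m,s}\|Rz_2^me_s\|^2 .$$
The terms with $m<0$ vanish. For $m\ge0$,
$$Rz_2^me_s=\phi(I-P_2)\phi^*z_2^me_s=\phi\sum_{\alpha:\ \alpha_2>m}z_2^mz^{-\alpha}\hat\phi(\alpha)^*e_s .$$
Each $\alpha$ occurs for exactly $\alpha_2$ values of $m$. Hence
$$\sum_{m,s}\|Rz_2^me_s\|^2=\sum_\alpha\alpha_2\|\hat\phi(\alpha)\|_{HS}^2=D_2. \tag{6}$$
All terms are nonnegative, so the rearrangements are valid even when the sums are infinite.

**Part (d).** Write $\phi_t(\zeta)=\phi(t,\zeta)=\sum_mc_m(t)\zeta^m$ for $t\in\mathbb T$. Parseval's identity in $t$ gives
$$D_2=\int_{\mathbb T}\sum_m m\|c_m(t)\|_{HS}^2\,d\sigma(t).$$
For almost every $t$, the function $\phi_t$ is rational and inner in one variable. It therefore has no poles in $\overline{\mathbb D}$, and $\phi_t^*=\phi_t^{-1}$ on $\mathbb T$. Hence
$$\sum_m m\|c_m(t)\|_{HS}^2=\frac1{2\pi i}\oint_{\mathbb T}\operatorname{tr}(\phi_t^{-1}\phi_t')\,d\zeta=\frac1{2\pi i}\oint_{\mathbb T}\frac{(\det\phi_t)'}{\det\phi_t}\,d\zeta .$$
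This counts the zeros of the finite Blaschke product $\det\phi_t$, so it equals the degree of its numerator in lowest terms.

The coprime polynomials $g$ and $\tilde g$ have finitely many common zeros. So for all but finitely many $t$, the fraction $\tilde g(t,\cdot)/g(t,\cdot)$ is in lowest terms and its numerator has degree $\deg_2\tilde g$. Thus $D_2=\deg_2\tilde g$. ∎

## 3. The spaces in the rational case

Let $\phi=q/p$, where $q$ is an $N\times N$ matrix polynomial of bidegree $d$ and the scalar polynomial $p$ has no zeros in $\mathbb D^2$. Put
$$\tilde\phi(z)=\frac{z^dq(1/\bar z)^*}{p(z)},\qquad \mathcal P_m=\{r/p\in H^2: r\in\mathbb C^N[z_1,z_2],\ \deg r\le m\}.$$

**Theorem 2** ([BK, Theorem 1.7]). *With $\nu$ as in (1), the spaces $\mathcal K,\mathcal K_1,\mathcal K_2$ equal $\{f\in\mathcal P_{d-\nu}:\tilde\phi f\in\mathcal P_{d-\nu}\}$.*

*Proof.* We first show, by a well-known dilation estimate, that
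$$u\in L^2,\quad pu\in H^2\quad\Longrightarrow\quad u\in H^2. \tag{7}$$
For $z\in\mathbb T^2$, each root $a$ of $\lambda\mapsto p(\lambda z)$ has $|a|\ge1$. So $|1-a|\le2|\rho-a|$ for $0<\rho<1$. Thus $|p(z)/p(\rho z)|\le2^\ell$, where $\ell$ is the total degree of $p$. By dominated convergence, the $H^2$ functions $pu/p(\rho\,\cdot)$ tend to $u$ in $L^2$ as $\rho\to1$. This proves (7).

Let $f\in H^2$ and $h=\phi^*f$. Since $\tilde\phi$ is unitary almost everywhere on $\mathbb T^2$, (7) gives $\tilde\phi f\in H^2$. On the torus,
$$pf=qh,\qquad p\,\tilde\phi f=z^d\bar p\,h .$$
If $\operatorname{spec}h\le-\nu$, both functions have spectrum $\le d-\nu$, so $f,\tilde\phi f\in\mathcal P_{d-\nu}$. Conversely, if $\tilde\phi f\in\mathcal P_{d-\nu}$, the second identity gives $p\,\overline{z^\nu h}\in H^2$. By (7), $\overline{z^\nu h}\in H^2$, which says that $\operatorname{spec}h\le-\nu$. ∎

## 4. The restriction maps are onto

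For almost every $t\in\mathbb T$, the slice $\phi_t$ is inner. Put $\mathcal R_t=H^2(\mathbb T;\mathcal V)\ominus\phi_tH^2(\mathbb T;\mathcal V)$.

**Theorem 3.** *Let $\phi$ be inner and let $W$ be $\mathcal E_1$ or $\mathcal F_1$. For almost every $t\in\mathbb T$, the map*
$$f\mapsto f(t,\cdot)=\lim_{\rho\uparrow1}f(\rho t,\cdot)$$
*is defined on all of $W$ and is a unitary from $W$ onto $\mathcal R_t$.*

For matrix functions, isometry is [BK, Theorem 1.6], and we use the same argument for that part. Surjectivity was proved there under a boundary continuity hypothesis.

*Proof.* The operator $R=P_2-\phi P_2\phi^*$ acts on almost every slice as the projection $R_t$ onto $\mathcal R_t$. Let $(f_i)$ be an orthonormal basis of $W$. The function $t\mapsto\langle f_i(t,\cdot),f_l(t,\cdot)\rangle$ has Fourier coefficients $\langle f_i,z_1^nf_l\rangle=\delta_{n0}\delta_{il}$. So for almost every $t$, the slices $f_i(t,\cdot)$ are orthonormal in $\mathcal R_t$.

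For $u=z_2^me_s$, Bessel's inequality gives
$$\sum_i|\langle u,f_i(t,\cdot)\rangle|^2\le\|R_tu\|^2 .$$
The two sides have integrals $\sum_{i,n}|\langle u,z_1^nf_i\rangle|^2$ and $\|Ru\|^2$. These agree by Theorem 1(b). So, off one null set, equality holds for all of these countably many $u$. The vectors $R_tu$ span a dense subspace of $\mathcal R_t$, so the slices form an orthonormal basis. Hence $U_tf_i=f_i(t,\cdot)$ defines a unitary $U_t:W\to\mathcal R_t$.

If $f$ is a finite combination of the $f_i$, then $f(\rho t,\cdot)$ is a Poisson integral of $\tau\mapsto U_\tau f$, and so has norm at most $\|f\|$. The maps $f\mapsto f(\rho t,\cdot)$ are therefore contractions on $W$. By Fatou's theorem, off one null set they converge to $U_t$ on every $f_i$, and hence on all of $W$. ∎

## 5. All Agler decompositions

An *Agler pair* is a pair $(A_1,A_2)$ of sesqui-analytic positive semidefinite kernels on $\mathbb D^2$ such that
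$$I-\phi(z)\phi(w)^*=(1-z_1\bar w_1)A_2(z,w)+(1-z_2\bar w_2)A_1(z,w). \tag{8}$$
We write $\mathcal H(A_j)$ for the Hilbert space with reproducing kernel $A_j$.

We use the usual correspondence between kernels and operators. A bounded operator $T$ on $H^2$, extended by zero to $L^2$, *represents* the kernel $\mathrm{ev}_zT\,\mathrm{ev}_w^*$, where $\mathrm{ev}_z$ is evaluation at $z$. The vectors $\mathrm{ev}_w^*v$ have dense span. So this kernel determines $T$, has the same rank as $T$, and is positive semidefinite exactly when $T\ge0$.

A positive semidefinite kernel dominated by the kernel of $H^2$ defines a bounded form, so it is represented by an operator. Multiplying a kernel by $z_j\bar w_j$ replaces $T$ by $z_jTz_j^{-1}$. Below, $P_{\mathcal S}$ is the projection onto a subspace $\mathcal S$.

**Theorem 4.** *Let $\phi$ be inner and let $\{j,k\}=\{1,2\}$.*

**(a)** ([BK, Theorem 1.4]) *The Agler pairs are exactly the pairs of positive semidefinite kernels of the form $A_j=F_j+(1-z_j\bar w_j)G_j$, where $G_1,G_2$ are positive semidefinite and $G_1+G_2=G$.*

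**(b)** *In every Agler pair, $A_j$ is represented by an operator $Y_j$ with*
$$0\le Y_j\le P_{\mathcal K_j},\qquad \operatorname{tr}Y_j=D_k .$$
*Hence $\dim\mathcal H(A_j)\ge D_k$. If $D_k<\infty$, equality holds exactly when $A_j$ is the reproducing kernel of a closed subspace of $H^2$.*

For rational matrix functions, the dimension inequality is [BK, Corollary 1.9].

*Proof.* Let $(A_1,A_2)$ be an Agler pair. The kernels $A_j/(1-z_j\bar w_j)$ are positive semidefinite and add up to the kernel of $\mathcal H$. So they are represented by operators $T_j\ge0$ with $T_1+T_2=\Pi$. Then $A_j$ is represented by
$$Y_j=T_j-z_jT_jz_j^{-1}\ge0 .$$

Iterating gives $z_1^nT_1z_1^{-n}\le T_1\le\Pi$ for $n\ge0$. So $T_1$ vanishes on every $z_1^{-n}\phi H^2$, and hence on $\phi L_2$. Being a positive contraction supported on $H^2$, it satisfies $T_1\le P_{\mathcal H_1}$. Likewise $T_2\le P_{\mathcal H_2}$. Subtracting from $\Pi$, we obtain
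$$P_{\mathcal M_j}\le T_j\le P_{\mathcal H_j}. \tag{9}$$
The kernels $G_j$ represented by $T_j-P_{\mathcal M_j}$ are as required in (a). The converse follows by substitution in (2).

For (b), (9) and (5) give $Y_1\le P_{\mathcal H_1}-P_{z_1\mathcal M_1}=P_{\mathcal K_1}$. By (9) and Theorem 1, $z_1^nT_1z_1^{-n}$ tends weakly to $R$ as $n\to-\infty$ and to $0$ as $n\to+\infty$. Telescoping gives
$$\sum_{n\in\mathbb Z}z_1^nY_1z_1^{-n}=R$$
weakly. Computing the trace in the basis $z_1^{-n}z_2^me_s$ and using (6), we get
$$\operatorname{tr}Y_1=\sum_{m,s}\langle Rz_2^me_s,z_2^me_s\rangle=D_2 .$$
Finally, a positive contraction has rank at least its trace. When the trace is finite, equality holds exactly for projections. ∎

## 6. Boundary regularity

Let $\mathcal V=\mathbb C^N$. Let $X\subset\mathbb T^2$ be open and nonempty, with coordinate projections $X_1,X_2$. Put $\mathbb E=\mathbb C\setminus\overline{\mathbb D}$ and $S=\{z\in\mathbb E^2:\det\phi(1/\bar z)=0\}$. Since $\det\phi$ is inner, it is not identically zero.

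**Theorem 5** ([BK, Theorem 1.5]). *The following are equivalent.*

1. *$\phi$ extends continuously to $X$.*
2. *For some Agler pair, all elements of $\mathcal H(A_1)$ and $\mathcal H(A_2)$ extend continuously to $X$.*
3. *There is a domain $\Omega$ containing $\mathbb D^2\cup X\cup(X_1\times\mathbb D)\cup(\mathbb D\times X_2)\cup(\mathbb E^2\setminus S)$ to which $\phi$ and all elements of $\mathcal K,\mathcal K_1,\mathcal K_2$ extend analytically, and meromorphically to $\Omega\cup S$. Point evaluations in $\Omega$ are bounded on these spaces. The kernels $G,E_j,F_j$ and all Agler kernels extend sesqui-analytically to $\Omega\times\Omega$.*

We prove the continuation directly, with uniform estimates, so bounded point evaluation needs no separate argument. Step 1 is a weighted version of the averaging over analytic discs in [R]. Step 2 is a classical argument of Hartogs type.

*Proof.* For $3\Rightarrow2$, take the pair $(E_1,F_2)$. For $2\Rightarrow1$, fix $w$ with $\phi(w)$ invertible and solve (8) for $\phi(z)$.

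Assume 1. The closed space $\mathcal N=\{f\in H^2:\operatorname{spec}(\phi^*f)\le0\}$ contains $\mathcal K,\mathcal K_1,\mathcal K_2$ and the columns of $\phi$. Let $f\in\mathcal N$ with $\|f\|\le1$. The Fourier series of $h=\phi^*f$ converges on $\mathbb E^2$, and we define
$$f(z)=\big(\phi(1/\bar z)^*\big)^{-1}h(z)\qquad(z\in\mathbb E^2\setminus S).$$
This function is meromorphic on $\mathbb E^2$. Fix $x\in X$. All neighborhoods and constants below are independent of $f$.

*Step 1: continuation to $x$.* Put $u(\xi)=f(x_1e^{i\xi_1},x_2e^{i\xi_2})$ and
$$V=\{\xi:\ |\xi_1|,|\xi_2|<4\delta,\ \ \operatorname{Im}\xi_1\cdot\operatorname{Im}\xi_2>0\}.$$
Near $x$, the factor $(\phi(1/\bar z)^*)^{-1}$ is bounded and continuous up to $X$, where it equals $\phi$. So for small $\delta$, the function $u$ is holomorphic on $V$. Cauchy–Schwarz applied to the series of $f$ and $h$ gives
$$|u(\xi)|\le C/\min_j|\operatorname{Im}\xi_j|\qquad(\xi\in V). \tag{10}$$
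Moreover, $u(\cdot+iy)\to u$ locally in $L^2$ as $y\to0$ with $y_1y_2>0$.

For $\xi\in B:=\{|\xi_1|,|\xi_2|<\delta/4\}$ and $|\omega|\le1$, let
$$\gamma_\xi(\omega)=(1-\omega^2)\xi+\delta(\omega,\omega).$$
Its coordinates have modulus less than $2\delta$. If $|\omega|=1$, then $|1-\omega^2|=2|\operatorname{Im}\omega|$, and so
$$|\operatorname{Im}\gamma_\xi(\omega)_j-\delta\operatorname{Im}\omega|\le\tfrac\delta2|\operatorname{Im}\omega|\qquad(j=1,2). \tag{11}$$
Inequality (11) also holds when $\xi$ is real and $|\omega|\le1$. Define
$$Ju(\xi)=\int_{\mathbb T}(1-\omega^2)\,u(\gamma_\xi(\omega))\,d\sigma(\omega).$$
By (10) and (11), the integrand is bounded by $4C/\delta$. So $Ju$ is holomorphic on $B$ and has the same bound. We claim that $Ju=u$ on $B\cap V$.

Suppose first that $u$ is continuous up to the real points. For real $\xi$, the integrand is continuous on $\overline{\mathbb D}$ and holomorphic off the real axis, by (11). Morera's theorem and the mean value property give $Ju(\xi)=u(\xi)$.

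Now let $a+ib\in B\cap V$, with $a,b$ real. Again by Morera's theorem, $\lambda\mapsto(Ju-u)(a+\lambda b)$ is holomorphic on the convex set $\{\lambda:a+\lambda b\in B\}$, which contains $0$ and $i$. It vanishes for real $\lambda$, hence at $\lambda=i$.

In general, average $u$ over real translations in $[-\eta,\eta]^2$, with $\eta<\delta$, and restrict to $|\xi_j|<2\delta$. The averages satisfy (10). They are continuous up to the real points, by the $L^2$ convergence above. Apply the preceding case and let $\eta\to0$. Dominated convergence proves the claim.

*Step 2: continuation to $\{x_1\}\times\mathbb D$.* By Step 1 there is $\varepsilon\in(0,1)$ such that $f$ is holomorphic and bounded by $C'$ on $\{|z_j-x_j|<4\varepsilon,\ j=1,2\}$. Put $c=(1-\varepsilon)x_1$ and expand
$$f(z)=\sum_{n\ge0}a_n(z_2)(z_1-c)^n .$$
The Taylor coefficients of $f$ in $z_1$ at $0$ have $H^2$ norm at most $1$. Hence
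$$\|a_n\|_{H^2}\le\sum_{l\ge n}\binom ln(1-\varepsilon)^{l-n}=\varepsilon^{-n-1}.$$
On the arc $\Gamma=\{\zeta\in\mathbb T:|\zeta-x_2|<\varepsilon\}$, Cauchy's estimate gives $|a_n|\le C'(2\varepsilon)^{-n}$.

Let $\beta$ be an outer function with modulus $2$ on $\Gamma$ and $1$ on the rest of $\mathbb T$. Then $|\beta|>1$ on $\mathbb D$, and $\|\beta^na_n\|_{H^2}\le C''\varepsilon^{-n}$. Therefore
$$|a_n(z_2)|\le C''(1-|z_2|^2)^{-1/2}\big(\varepsilon|\beta(z_2)|\big)^{-n}.$$
The series thus converges, with locally uniform bounds, on $\{z_2\in\mathbb D,\ |z_1-c|<\varepsilon|\beta(z_2)|\}$. This open set contains $\{x_1\}\times\mathbb D$. The argument for $\mathbb D\times\{x_2\}$ is symmetric.

*Step 3: gluing.* Each point of $X\cup(X_1\times\mathbb D)\cup(\mathbb D\times X_2)$ is now the center of a ball to which $f$ extends from $\mathbb D^2$, with a uniform bound. If two such balls meet, their intersection is convex and meets $\mathbb D^2$, so the extensions agree. For balls centered in $X$, Step 1 gives agreement with the definition on $\mathbb E^2$. Choose the other balls disjoint from $\mathbb E^2$.

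Let $\Omega$ be the union of these balls with $\mathbb D^2$ and $\mathbb E^2\setminus S$. It is connected, because $\mathbb E^2\setminus S$ is connected and meets the balls centered in $X$. The map $z\mapsto\mathrm{ev}_z\in B(\mathcal N,\mathbb C^N)$ is locally bounded and holomorphic on $\Omega$. Every kernel in statement 3 has the form $\mathrm{ev}_zY\mathrm{ev}_w^*$ for a bounded operator $Y$ on $\mathcal N$. For $G,E_j,F_j$ this operator is a projection, and for Agler kernels it comes from Theorem 4(b). Hence all these kernels extend. ∎

## References

[B] K. Bickel, *Fundamental Agler decompositions*, Integral Equations Operator Theory 74 (2012); arXiv:1206.0283.

[BK] K. Bickel and G. Knese, *Inner functions on the bidisk and associated Hilbert spaces*, J. Funct. Anal. 265 (2013); arXiv:1207.2486. Numbering follows the arXiv text.

[BK2] K. Bickel and G. Knese, *Canonical Agler decompositions and transfer function realizations*, Trans. Amer. Math. Soc. 368 (2016), 6293–6324.

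[BSV] J. A. Ball, C. Sadosky and V. Vinnikov, *Scattering systems with several evolutions and multidimensional input/state/output systems*, Integral Equations Operator Theory 52 (2005), 323–393.

[GW] J. S. Geronimo and H. J. Woerdeman, *Positive extensions, Fejér–Riesz factorization and autoregressive filters in two variables*, Ann. of Math. 160 (2004), 839–906.

[K1] G. Knese, *Polynomials with no zeros on the bidisk*, Anal. PDE 3 (2010), 109–149.

[K2] G. Knese, *Kummert's approach to realization on the bidisk*, arXiv:1907.13191.

[Ku] A. Kummert, *Synthesis of two-dimensional lossless m-ports with prescribed scattering matrix*, Circuits Systems Signal Process. 8 (1989), 97–119.

[NF] B. Sz.-Nagy and C. Foias, *Harmonic Analysis of Operators on Hilbert Space*, North-Holland, 1970.

[R] W. Rudin, *Lectures on the Edge-of-the-Wedge Theorem*, CBMS Regional Conference Series in Mathematics 6, American Mathematical Society, 1971.
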